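\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Logarithmic pore opening effect and the rate at which transport diffusion approaches self-diffusion in the Knudsen regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Logarithmic pore opening effect in the Knudsen regime}
\institute{}

\abstract{We consider Knudsen diffusion through three-dimensional pores of length $L$ with randomly rough walls. The equality of the transport and self-diffusion coefficients is known from simulations and, for $L\to\infty$, as a theorem without error estimate. We derive the finite-length correction. For stationary ergodic roughness, the two openings add a length $2\lambda\ln L$ to the mean resistance, where $\lambda$ is given explicitly by the self-diffusion coefficient, the mean cross-section and the unobstructed core of the pore. Using the interior concentration gradient removes the logarithm but leaves a bias of order $1/L$, whose coefficient we also obtain. For short-range roughness we prove Gaussian fluctuations of order $L^{-1/2}$, and for such pores on a lattice we expand the mean transport coefficient up to $o(1/L)$.}

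\begin{document}
\maketitle

\section{Introduction}

The passage of a dilute gas through narrow pores limits the performance of many catalysts, membranes and vacuum devices. In the Knudsen regime the molecules do not meet each other. They fly in straight lines, here with constant speed $u$, and leave the wall in a random direction drawn from Lambert's cosine law.

Two coefficients describe this motion. The self-diffusion coefficient $D_s$ is defined by the axial displacement in an infinite pore at equilibrium,
\begin{equation}
\av{(x(t)-x(0))^2}=2D_st+o(t).
\label{e.Ds}
\end{equation}
For transport diffusion, a segment $0<x<L$ is placed between a reservoir of unit concentration and a vacuum. If $J$ is the stationary current, $R=1/J$ the resistance and $A$ the mean cross-section, Fick's law with the nominal gradient $1/L$ gives
\begin{equation}
D_t(L)=\frac{L}{AR}=\frac{A_0}{A}\,\frac u4\,f_tL .
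\label{e.Dt}
\end{equation}
Here $A_0$ is the entrance area and $f_t$ the transmission probability. This is the method of Evans \textit{et al.}~\cite{evans}.

Whether $D_t=D_s$ in rough pores was disputed~\cite{malek,russ}. Zschiegner, Russ, Bunde and K\"arger~\cite{zrbk} traced the remaining numerical differences to the pore opening. They removed them with an ``enhanced $f_t$ method'' (EFM), which uses the actual gradient inside the pore. Comets, Popov, Sch\"utz and Vachkovskaia~\cite{cpsv2,cpsv3} then proved $D_t(L)\to D_s$ for stationary ergodic pores. Their theorem gives no rate, and hence does not give the size of the opening effect on the current. Finite-length corrections are classical for the smooth circular tube, through Berman's formula~\cite{berman}, which rests on DeMarcus' variational approximation, and through the work of Pollard and Present~\cite{pollard}. We know of no corresponding result for rough pores.

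Here we determine these corrections for a class of pores that contains the three-dimensional pores for which Ref.~\cite{cpsv3} proves Fick's law. Let the \emph{core} be the set of transverse positions $p$ such that the line through $p$ parallel to the axis never enters the solid. Let $S^2$ be the measure of the pairs $(p,p')$ whose connecting segment lies in the core. For a convex core, $S$ is its area. We put
\begin{equation}
\lambda=\frac{uS^2}{4\pi AD_s}
\label{e.lambda}
\end{equation}
and prove three statements, in which $\av{\cdot}$ is the average over pores and $L\to\infty$ through the integers.

(i) Almost surely $D_t(L)\to D_s$, and
\begin{equation}
\Big\langle\frac{D_s}{D_t(L)}\Big\rangle=1+(2\lambda+o(1))\frac{\ln L}{L}.
\label{e.main}
\end{equation}
No decay of correlations in the roughness is needed.

(ii) Let $c_k$ be the mean concentration in $k<x<k+1$. Fix $0<\alpha<\beta<1$, put $i=\lfloor\alpha L\rfloor$, $k=\lfloor\beta L\rfloor$, and define the EFM value by $1/D_E=A(c_i-c_k)/[J(k-i)]$. Then
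\begin{equation}
\Big\langle\frac{D_s}{D_E}\Big\rangle=1+\frac{\lambda+o(1)}{(\beta-\alpha)L}\ln\frac{\beta(1-\alpha)}{\alpha(1-\beta)}.
\label{e.efm}
\end{equation}
If the influx is reweighted by any function of position and direction that lies between two positive constants, then still $D_E\to D_s$ almost surely and $\av{D_s/D_E}=1+O(1/L)$.

(iii) For short-range roughness, $\sqrt L\,(D_t(L)/D_s-1)$ converges in law to a centred Gaussian. Its variance $\sigma^2$ can be positive. If the pore is moreover built on a lattice, or is a straight tube, there is a constant $L_0$ such that
\begin{align}
\Big\langle\frac{D_s}{D_t(L)}\Big\rangle&=1+\frac{2\lambda\ln L+L_0+o(1)}{L},\label{e.fine}\\
\frac{\av{D_t(L)}}{D_s}&=1-\frac{2\lambda\ln L+L_0-\sigma^2+o(1)}{L}.\label{e.fine2}
\end{align}

The main step is an exact splitting of $R$ into a sum of local resistances and a contribution of the openings.

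\section{Calculation of the pore resistance}

The infinite pore is an open subset of a cylinder of diameter $h$. Either its wall is locally a Lipschitz graph and almost everywhere continuously differentiable, or it is a \emph{lattice pore}, the interior of a union of cubes of a lattice with spacing $a$, where $1/a$ is an integer. Its law is stationary and ergodic under $x\to x+1$, which includes periodic pores. (If the law is ergodic under continuous shifts, all but countably many units of length will do.) Cell $k$ is the part with $k<x<k+1$. It has volume $V_k$ and wall $\Gamma_k$, and $A=\av{V_0}$. A piece of wall in a plane $x=k$ belongs to the cell that it faces. The letter $C$ denotes positive constants that do not depend on the realization, on $L$ or on the cell.

A flight from the wall point $\xi$ ends at $\eta$ with density $K(\xi,\eta)=\cos\theta_\xi\cos\theta_\eta/(\pi|\xi-\eta|^2)$ if the two points see each other, and $K=0$ otherwise. The angles are measured from the wall normals. At equilibrium with unit concentration, flights occur at the symmetric rate~\cite{cpsv1}
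\begin{equation}
dm=\frac u4K(\xi,\eta)\,d\xi\,d\eta .
\end{equation}
Equivalently, $m$ is the invariant measure on directed lines, with each flight along a line counted once. Flights therefore cross an open cross-section with density $u|\cos\theta|/4\pi$ per area and solid angle. For a function $f$ on the wall we write $\nabla f=f(\eta)-f(\xi)$ and $\mathcal E(f)=\frac12\int(\nabla f)^2dm$.

We assume that $V_k\ge1/C$, that $|\Gamma_k|\le C$, and that for all $f$
\begin{equation}
\sum_k\iint_{(\Gamma_k\cup\Gamma_{k+1})^2}(\nabla f)^2d\xi\,d\eta\le C\,\mathcal E(f).
\label{e.H}
\end{equation}
Projection in a transverse direction also gives $|\Gamma_k|\ge V_k/h$. Equation~(\ref{e.H}) excludes arbitrarily tight bottlenecks. It holds if almost every pair in $\Gamma_k\cup\Gamma_{k+1}$ has an $n$-step density $K^n(\xi,\eta)\ge1/C$ for some $n\le C$, because $\iint K^n(\nabla f)^2\le n^2\iint K(\nabla f)^2$ by the triangle inequality. Our assumptions thus follow from Condition~T of Ref.~\cite{cpsv3}, which requires this lower bound and a passage of fixed radius. We verify them for lattice pores below.

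It is convenient to describe $f$ by its increments. Let a bar denote the mean over $\Gamma_k$, and put $g_k=f-\bar f_{k-1}$ on $\Gamma_k$. Every sequence $g=(g_k)$ arises in this way and determines $f$ up to a constant. We use the scalar product $(g,g')=\sum_k\overline{g_kg'_k}$ and write $e$ for the sequence with all $e_k=1$. Then $(e,g)=f(+\infty)-f(-\infty)$ for finitely supported $g$. For $\xi\in\Gamma_i$ and $\eta\in\Gamma_l$ with $i\le l$,
\begin{equation}
\nabla f=g_l(\eta)-g_i(\xi)+\sum_{i\le j<l}\bar g_j=:\sum_jT_jg,
\label{e.T}
\end{equation}
where $T_jg$ collects the terms containing $g_j$. For the reversed flight the signs are reversed. We say that the flight has \emph{span} $l-i$, \emph{meets} the cells $i\le j\le l$ and \emph{passes} the cells $i<j<l$. On a flight that passes cell $j$, $T_jg=\pm\bar g_j$. We have $\mathcal E(f)=(g,Mg)$, where the symmetric operator $M$ has the blocks
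\begin{equation}
(g_j,M_{jk}g'_k)=\frac12\int T_jg\;T_kg'\,dm .
\end{equation}

Let $\ell=|j-k|\ge2$. A flight that meets both cells has its direction in a cone of solid angle $C/\ell^2$ about the axis. Such flights have total measure at most $C/\ell^2$, and probability at most $C/\ell^2$ from any given wall point. Also $K\le C/\ell^2$ on $\Gamma_j\times\Gamma_k$. We call these three bounds the cone estimates. Applied to the flights with zero, one and two ends in $\Gamma_j\cup\Gamma_k$, respectively, they give
\begin{equation}
\int(T_jg)^2(T_kg')^2dm\le C\ell^{-2}\|g_j\|^2\|g'_k\|^2 .
\end{equation}
By the Cauchy--Schwarz inequality, any set $U$ of flights therefore contributes to $M_{jk}$ an operator $M^U_{jk}$ with
\begin{equation}
\|M^U_{jk}\|\le C\,m(U)^{1/2}/\ell .
\label{e.U}
\end{equation}
For $\ell\le1$ we use $\int(T_jg)^2dm\le C\|g_j\|^2$. Altogether
\begin{equation}
\|M_{jk}\|\le\frac{C}{(1+|j-k|)^2},\qquad \frac1C\le M\le C,
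\label{e.M}
\end{equation}
where the lower bound follows from Eq.~(\ref{e.H}).

We now use Jaffard's lemma~\cite{jaffard} in its operator-valued form~\cite{baskakov}: if a block matrix on $\ell^2(\mathbb Z;\mathcal H)$, with $\mathcal H$ a Hilbert space, has a bounded inverse and its blocks are $O((1+|j-k|)^{-s})$ with $s>1$, then so are the blocks of its inverse. The resulting constant is uniform over all operators obeying Eq.~(\ref{e.M}). Otherwise the direct sum of a sequence of them with diverging constants would violate the lemma.

From now on, $g$ denotes the particular sequence
\begin{equation}
g=M^{-1}e,\qquad \rho_j=\bar g_j,\qquad\rho=\av{\rho_0}.
\label{e.g}
\end{equation}
The defining sums converge absolutely, $\|g_j\|\le C$ and $Mg=e$. The \emph{local resistances} $\rho_j$ form a bounded stationary ergodic sequence.

Next we turn to the finite segment. Write its wall collision density as $u\phi/4$. The reservoir supplies the same influx as the removed walls on the left would if they emitted at the equilibrium rate. Hence $\phi$ solves Clausing's equation~\cite{clausing} $\phi=K\phi$ in the cells $0,\dots,L-1$, with $\phi=1$ to the left and $\phi=0$ to the right. Let $g^L$ be the increments of $f^L=(1-\phi)/J$. They lie in the range of the orthogonal projection $P$ onto sequences that vanish outside the cells $0,\dots,L$ and are constant on $\Gamma_L$.

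Take any $g'$ in this range, with $f'=0$ on the left. By the symmetry of $m$, $(g',Mg^L)=\int f'(\eta)\nabla f^L\,dm$. Points $\eta$ in the segment contribute zero by Clausing's equation. Points to its right contribute $f'(+\infty)$, since $\int\phi(\xi)\,dm$ over flights ending there is $J$. Thus $PMg^L=Pe$, and
\begin{equation}
g^L=NPe,\qquad R=(e,g^L)=(Pe,NPe),
\label{e.R}
\end{equation}
where $N$ is the inverse of $PMP$ on the range of $P$. In particular $L/C\le R\le CL$. With $Q=1-P$, the operator $PMP+Q$ obeys Eq.~(\ref{e.M}), so $\|N_{jk}\|\le C(1+|j-k|)^{-2}$.

Since $Pe=PMPg+PMQg$, we have
\begin{equation}
g^L=Pg+v,\qquad v=Nr,\qquad r=PMQg .
\label{e.v}
\end{equation}
With $d_j=1+\min(j,L-j)$,
\begin{equation}
\|r_j\|\le C/d_j,\qquad\|v_j\|\le C/d_j .
\label{e.decay}
\end{equation}
The first bound follows from Eq.~(\ref{e.M}). The second follows by splitting $\sum_kN_{jk}r_k$ at $|k-j|=d_j/2$. Finally $(Pe,Nr)=(g^L,r)$, which gives the exact splitting
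\begin{equation}
R=\sum_{j=0}^L\rho_j+(Pg,MQg)+(r,Nr).
\label{e.split}
\end{equation}
By Eq.~(\ref{e.decay}), the second term is $O(\ln L)$ and the third is $O(1)$ in every realization. Hence $R/L\to\rho>0$ almost surely. Comparison with $R\ge L/C$ also shows that any $n$ consecutive local resistances satisfy
\begin{equation}
\textstyle\sum_j\rho_j\ge n/C-C .
\label{e.low}
\end{equation}

\section{From local resistances to self-diffusion}

We first need the tail of the flight lengths. Let $\mu(n)$ be the mean measure of the flights from $\Gamma_0$ to the cells $l\ge n$. By stationarity, $\sum_{n>\ell}\mu(n)$ is the mean measure of the rightward flights that cross both $x=0$ and $x=\ell$, and this is at most $C/\ell^2$. As $\mu$ is non-increasing,
\begin{equation}
\mu(n)\le C/n^3 .
\label{e.mu}
\end{equation}
By stationarity and symmetry, the same bound holds for the mean measure of all flights of span at least $n$ with an end in a given cell. The exponent is the one reported in Ref.~\cite{russ}.

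We now show that
\begin{equation}
D_s=1/(A\rho),
\label{e.einstein}
\end{equation}
using the martingale method of Refs.~\cite{kv,cpsv2}. At equilibrium, a molecule in cell $k$ is on a given flight with probability
\begin{equation}
d\pi_k=\tau_k\,dm/V_k,
\end{equation}
where $\tau_k\le(1+h)/u$ is the time the flight spends in the cell. By the cone estimates, either end of this flight has density at most $C(1+|j-k|)^{-2}$ on $\Gamma_j$, and lies more than $n$ cells away with probability at most $C/n^2$.

In Eq.~(\ref{e.Ds}) the pore is weighted by $V_0/A$ and the molecule starts uniformly and isotropically in cell $0$. Averages over trajectories refer to this ensemble. Seen from the cell of the molecule, pore and flight then form a stationary process.

Let $f$ have the increments $g$ of Eq.~(\ref{e.g}). Testing $Mg=e$ against wall functions of compact support gives $Kf=f$. Let $\eta_t\in\Gamma_{k_t}$ be the end of the flight in progress at time $t$. Then $Y_t=f(\eta_t)-f(\eta_0)$ is a martingale, and the sum $[Y]_t$ of its squared jumps satisfies
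\begin{align}
\av{Y_t^2}=\av{[Y]_t}&=\frac tA\Big\langle\int_{\xi\in\Gamma_0}(\nabla f)^2dm\Big\rangle\nonumber\\
&=\frac{2t}A\av{(g_0,(Mg)_0)}=\frac{2\rho t}A .
\label{e.Y}
\end{align}
For the second line we expand one factor $\nabla f$ by Eq.~(\ref{e.T}) and shift the $j$th term by $-j$. The sums converge absolutely by the estimates leading to Eq.~(\ref{e.M}).

Put $\Delta_t=k_t-k_0$, and let $\Sigma_t=\bar f_{k_t-1}-\bar f_{k_0-1}$ be the signed sum of the $|\Delta_t|$ intervening $\rho_j$. The difference $Y_t-\Sigma_t=g(\eta_t)-g(\eta_0)$ has bounded mean square, by stationarity and the density bound for $\pi_0$. By Eq.~(\ref{e.low}), $|\Delta_t|\le C(1+|\Sigma_t|)$, so $\av{\Delta_t^2}=O(t)$.

For each $\varepsilon>0$ the ergodic theorem gives $|\Sigma_t-\rho\Delta_t|\le\varepsilon|\Delta_t|+\Lambda$, where $\Lambda$ is finite and depends only on the pore and the initial flight. On the event $B=\{\Lambda>n\}$ we use instead $|\Sigma_t-\rho\Delta_t|\le C(1+|\Sigma_t|)$ and $\av{1_BY_t^2}=\av{1_B[Y]_t}$. The variables $[Y]_t/t$, $t\ge1$, are uniformly integrable, because $[Y]$ is increasing with stationary integrable increments. Letting $t\to\infty$, then $n\to\infty$ and then $\varepsilon\to0$, we obtain $\av{(Y_t-\rho\Delta_t)^2}=o(t)$.

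It remains to replace $\Delta_t$ by the displacement. We have
\begin{equation}
|x(t)-x(0)-\Delta_t|\le2+\min(ut,|k_0|)+n_t,
\end{equation}
where $n_t$ is the largest span among the flights begun in $(0,t]$. The middle term has mean square $O(\ln t)$. Summing the squared spans that exceed $\varepsilon t$ and using Eq.~(\ref{e.mu}) gives $\av{n_t^2}\le\varepsilon t+C\sqrt{t/\varepsilon}$, so $\av{n_t^2}=o(t)$. With Eq.~(\ref{e.Y}) this proves Eq.~(\ref{e.einstein}). Consequently
\begin{equation}
D_s/D_t(L)=R/(\rho L)\to1
\label{e.ratio}
\end{equation}
almost surely.

\section{From long flights to the opening effect}

To average Eq.~(\ref{e.split}), we put $\gamma(\ell)=\av{(g_0,M_{0\ell}g_\ell)}$ and show that
\begin{equation}
\av R=\rho L+2\sum_{\ell\ge1}\min(\ell,L)\gamma(\ell)+\mathrm{const}+o(1).
\label{e.meanR}
\end{equation}
There are $2\min(\ell,L)$ pairs of cells at distance $\ell$ with one cell inside and one outside $0,\dots,L-1$. The sum over $\ell$ would therefore equal $\av{(Pg,MQg)}$ if $P$ were the projection onto these cells. The constants on $\Gamma_L$ add only terms with one index equal to $L$. These are absolutely summable, and their mean converges by stationarity.

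For the last term of Eq.~(\ref{e.split}), write $Q=Q^-+Q^+$, where $Q^-$ projects onto the negative cells, and correspondingly $r=r^-+r^+$. As in Eq.~(\ref{e.decay}), $\|r_j^-\|\le C/(1+j)$ and $\|(Nr^+)_j\|\le C/(1+L-j)$. The cross term is thus $O(\ln L/L)$. Furthermore
\begin{equation}
(r^-,Nr^-)=\max_{g'=Pg'}\big[2(g',MQ^-g)-(g',Mg')\big].
\label{e.max}
\end{equation}
This is bounded and non-decreasing in $L$, because the ranges of $P$ are nested, so it converges. The same holds for $r^+$ when the right end is fixed and the left end recedes. By stationarity $\av{(r,Nr)}$ converges, which proves Eq.~(\ref{e.meanR}).

Let $F_\ell$ be the measure of the rightward flights that pass all the cells $0,\dots,\ell$. Together with their reversals they contribute exactly $F_\ell\rho_0\rho_\ell$ to $(g_0,M_{0\ell}g_\ell)$. Every other contributing flight has span at least $\ell$ and an end in $\Gamma_0\cup\Gamma_\ell$. Equations~(\ref{e.U}) and (\ref{e.mu}) then give
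\begin{equation}
\gamma(\ell)=\av{F_\ell\,\rho_0\rho_\ell}+O(\ell^{-5/2}).
\label{e.gamma}
\end{equation}
We label a line by its transverse positions $p$ at $x=0$ and $p'$ at $x=\ell+1$. Then
\begin{equation}
\ell^2F_\ell=\frac u{4\pi}\iint_{\rm free}dp\,dp'+O(1/\ell),
\label{e.F}
\end{equation}
where the integral runs over the lines that stay in the pore between the two planes.

The core is invariant under shifts, so it is non-random by ergodicity. Almost every line meets the wall only transversally, at regular points, where it enters the solid. Hence almost every pair whose segment $[p,p']$ lies in the core is free.

If the segment leaves the core, it meets an open disc, with rational centre and radius, that lies in the solid at some value of $x$. By the ergodic theorem, almost surely every rational disc that occurs as an obstacle does so in a positive fraction of the cells. The line stays over this disc for $x/(\ell+1)$ in a fixed interval, so it is blocked for all large $\ell$. By dominated convergence, almost surely and boundedly,
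\begin{equation}
\ell^2F_\ell\to\kappa=uS^2/4\pi .
\label{e.kappa}
\end{equation}

It follows that $\ell^2\gamma(\ell)=\kappa\av{\rho_0\rho_\ell}+o(1)$. By the ergodic theorem, the arithmetic means of this sequence tend to $\kappa\rho^2$, which equals $\lambda\rho$ by Eqs.~(\ref{e.lambda}) and (\ref{e.einstein}). Summation by parts yields
\begin{equation}
\frac1{\ln n}\sum_{\ell\le n}\ell\gamma(\ell)\to\lambda\rho,\qquad n\sum_{\ell>n}\gamma(\ell)\to\lambda\rho .
\label{e.sums}
\end{equation}
Inserting this into Eqs.~(\ref{e.meanR}) and (\ref{e.ratio}) proves statement~(i).

\section{From wall flux to concentration}

The stationary concentration in cell $k$ is $c_k=\int\phi(\xi)\,d\pi_k$. For a wall function $f'$ with bounded increments $g'$, Eq.~(\ref{e.T}) and the two bounds on $\pi_k$ give
\begin{equation}
\int f'(\xi)\,d\pi_k=\bar f'_k+(\chi^k,g'),
\label{e.chi}
\end{equation}
where $\chi^k$ depends only on the pore and $\|\chi^k_j\|\le C(1+|j-k|)^{-2}$. The sequence $(\chi^k,g)$ is bounded and stationary.

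Take $i$ and $k$ as in statement~(ii), and let a subscript $I$ denote restriction to the cells $i<j\le k$. Equations~(\ref{e.v}), (\ref{e.decay}) and (\ref{e.chi}) give
\begin{align}
\frac{c_i-c_k}J={}&\sum_{j\in I}\rho_j+(e_I,v)\nonumber\\
&+(\chi^k,g)-(\chi^i,g)+O(1/L).
\label{e.prof}
\end{align}
All terms after the first are $O(1)$, so $D_E\to D_s$ almost surely. The terms with $\chi$ cancel on average.

To evaluate $(e_I,v)$, put $z=Mg_I-e_I$. From $Mg=e$ and Eq.~(\ref{e.M}) we get $\|z_j\|\le C/(1+\min(|j-i|,|j-k|))$, and hence $(z,v)=O(\ln L/L)$. Since $PMv=r$,
\begin{equation}
(e_I,v)=(g_I,MQg)+O(\ln L/L).
\end{equation}
Cell $L$ contributes $O(1/L)$ to the right-hand side. By Eq.~(\ref{e.sums}), the other cells give
\begin{align}
\av{(e_I,v)}&=\lambda\rho\sum_{j\in I}\Big(\frac1j+\frac1{L-j}\Big)+o(1)\nonumber\\
&\to\lambda\rho\ln\frac{\beta(1-\alpha)}{\alpha(1-\beta)} .
\end{align}
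This proves Eq.~(\ref{e.efm}). For $\lambda>0$ the influence of an opening on the gradient thus decays only as the inverse distance, and is not confined to a layer of fixed thickness.

Now multiply the influx by a weight $w$ with $1/C\le w\le C$. The new current satisfies $J_w\ge J/C$, so $1/J_w=O(L)$. Let $\nu$ be the rate of first collisions of the injected molecules in the infinite pore. Define $b$ by $(b,g')=\int f'd\nu$ for $f'$ vanishing on the left. The cone estimates give $\|b_j\|\le C(1+j)^{-2}$.

Extend the new $\phi$ by zero on both sides, and call its increments $g^\phi$. In the segment, $(u/4)(\phi-K\phi)$ is the density of $\nu$. The calculation that led to Eq.~(\ref{e.R}) now gives $(g',Mg^\phi)=(g',b)-J_w(g',e)$, that is,
\begin{equation}
g^\phi=NPb-J_wg^L .
\label{e.inj}
\end{equation}
Here $\|(NPb)_j\|\le C(1+j)^{-2}$, so the first term contributes $O(1/L)$ to $c_i-c_k$. Molecules that have not yet collided contribute $O(L^{-2})$. Therefore $(c_i-c_k)/J_w=\sum_{j\in I}\rho_j+O(1)$, which completes the proof of statement~(ii).

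The uncorrected formula~(\ref{e.Dt}), in contrast, is sensitive to $w$. Since $(e,g^\phi)=0$, Eq.~(\ref{e.inj}) gives $J_w/J=(b,g^L)$. The maximizers $Nr^-$ in Eq.~(\ref{e.max}) converge, being $M$-orthogonal projections of a fixed vector onto nested subspaces. Hence $g^L$ converges cell by cell to a bounded sequence $g^\infty$, the increments of a function $\psi$ that vanishes on the left. Thus $J_w/J\to\Theta=\int\psi\,d\nu$. At fixed total influx, Eq.~(\ref{e.Dt}) tends to $\Theta D_s$, and $\Theta=1$ for $w=1$.

Suppose that $S>0$, and consider the entering flights that pass the cells $0,\dots,n$. They have measure $F_n\simeq\kappa/n^2$, and the integral of $(g^\infty)^2$ over their end points is at most $\sum_{l>n}C/l^2\le C/n$. By Eqs.~(\ref{e.decay}) and (\ref{e.low}), the mean of $\psi$ over these end points is at least $n/C-C\sqrt n$. For large $n$, favouring these flights therefore makes $\Theta>1$. A bias that does not decay with $L$, the kind of effect reported in Ref.~\cite{zrbk}, can thus be produced by the injection rule.

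\section{Examples and results}

We start with \emph{short-range roughness}. By this we mean that the pore and its wall in cell $k$ are a fixed function of $Z_{k-n_0},\dots,Z_{k+n_0}$, where the $Z_n$ are independent and identically distributed. Let $X^{(n)}$ be the value of a quantity $X$ after $Z_n$ is replaced by an independent copy, and let $\|X\|_2=\av{X^2}^{1/2}$. We claim that
\begin{equation}
\delta=\sum_j\|\rho_j-\rho_j^{(0)}\|_2<\infty .
\label{e.delta}
\end{equation}

Identify the function spaces of the changed cells by any unitary maps that preserve constants. Then $g-g^{(0)}=M^{-1}(M^{(0)}-M)g^{(0)}$. It suffices to show that the root mean squares of $\|M_{jk}-M^{(0)}_{jk}\|$ are summable over $j$ and $k$. Pairs with $|j|\le n_0$ or $|k|\le n_0$ give a finite sum by Eq.~(\ref{e.M}). Pairs on the same side of the changed cells give zero, because by the description of $m$ in terms of lines, $M_{jk}$ depends only on the cells from $j$ to $k$.

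For pairs on opposite sides, at distance $\ell$, the difference comes from flights that exist in one pore and are interrupted in the other. In the other pore, the same line carries a flight of span at least $\ell/2-n_0$ with an end in a changed cell. By Eq.~(\ref{e.mu}) these lines have mean measure $O(\ell^{-3})$. By Eq.~(\ref{e.U}) the root mean square difference is $O(\ell^{-5/2})$. There are at most $2\ell$ such pairs, and Eq.~(\ref{e.delta}) follows. The same argument, together with $F_\ell\le C/\ell^2$, gives
\begin{equation}
\|F_\ell-F_\ell^{(n)}\|_2\le C\ell^{-5/2}\quad\text{for all }n.
\label{e.dF}
\end{equation}

Decomposition into martingale differences gives the standard bound
\begin{equation}
|{\rm cov}(X,Y)|\le\sum_n\|X-X^{(n)}\|_2\|Y-Y^{(n)}\|_2 ,
\label{e.cov}
\end{equation}
so that $\sum_\ell|{\rm cov}(\rho_0,\rho_\ell)|\le\delta^2$. For a square-integrable stationary function of an independent sequence, Eq.~(\ref{e.delta}) implies that $L^{-1/2}\sum_{j=0}^L(\rho_j-\rho)$ converges in law to a centred Gaussian of variance $s^2=\sum_{\ell\in\mathbb Z}{\rm cov}(\rho_0,\rho_\ell)$~\cite{evw}. By Eq.~(\ref{e.split}), $(R-\rho L)/\sqrt L$ has the same limit, and ${\rm var}(R)/L\to s^2$. Equation~(\ref{e.ratio}) now gives the limit law in statement~(iii), with $\sigma=s/\rho$. Central limit theorems of this kind are known for nearest-neighbour resistor networks~\cite{networks}.

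Equations~(\ref{e.delta})--(\ref{e.cov}) also give ${\rm cov}(F_\ell,\rho_0\rho_\ell)=O(\ell^{-5/2})$. With Eq.~(\ref{e.gamma}) and the summability of ${\rm cov}(\rho_0,\rho_\ell)$, we find $\sum_\ell\ell\,|\gamma(\ell)-\rho^2\av{F_\ell}|<\infty$. For every short-range pore, Eqs.~(\ref{e.meanR}) and (\ref{e.sums}) therefore yield
\begin{equation}
\av R=\rho L+2\rho^2\sum_{\ell\le L}\ell\av{F_\ell}+\mathrm{const}+o(1).
\label{e.short}
\end{equation}

Next we consider \emph{lattice pores}. Suppose that no cell is empty and that any two cubes in cells $k$ and $k+1$ are joined by a chain of boundedly many face-sharing cubes of the pore. Koch-type pores on a grid, like those simulated in Ref.~\cite{zrbk}, have this property and are short-range when they are assembled from independently chosen connected units with matching openings.

The bounds on $V_k$ and $|\Gamma_k|$ are clear. To verify Eq.~(\ref{e.H}), divide the pore into maximal columns of cubes along one transverse lattice direction. The two end faces of a column see each other with $K\ge1/C$. Each wall point on the side of a column sees half of the more distant end face with $K\ge1/C$. If two columns share a face, a slightly tilted segment through that face joins the bottom of one to the top of the other, so patches around its ends see each other with $K\ge1/C$. Only finitely many local configurations occur, so these constants and the patch sizes are uniform. Chaining these steps gives $K^n\ge1/C$ for some $n\le C$, as required.

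For a short-range lattice pore the convergence in Eq.~(\ref{e.kappa}) has a rate. Almost every segment $[p,p']$ that leaves the core runs for some length $t>0$ through a lattice square over which solid cubes occur with positive probability. The line stays over this square for at least $t\ell/h-2$ cells, so it is free with probability at most $Ce^{-t\ell/C}$.

Only finitely many squares matter, and for each of them the pairs with $0<t\le\varepsilon<a$ have measure $O(\varepsilon)$. Indeed, either $|p-p'|\le\varepsilon$, or an end point is within $\varepsilon$ of the boundary of the square, or the segment passes within $\varepsilon$ of a corner. Integration over $t$ in Eq.~(\ref{e.F}) gives
\begin{equation}
\ell^2\av{F_\ell}=\kappa+O(1/\ell).
\end{equation}
For a straight tube this follows at once from Eq.~(\ref{e.F}). In both cases Eq.~(\ref{e.short}) becomes Eq.~(\ref{e.fine}).

To obtain Eq.~(\ref{e.fine2}), we use the identity
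\begin{equation}
\Big\langle\frac1R\Big\rangle=\frac1{\av R}+\frac1{\av R^2}\Big\langle\frac{(R-\av R)^2}R\Big\rangle .
\end{equation}
The variables $(R-\av R)^2/L$ converge in law and their means converge to the mean of the limit, so they are uniformly integrable. Since $L/R$ is bounded and tends to $1/\rho$, the last average tends to $s^2/\rho$. Inserting Eq.~(\ref{e.fine}) gives Eq.~(\ref{e.fine2}).

\emph{Smooth tubes} provide a check. For a circular tube of diameter $h$, Eq.~(\ref{e.H}) holds because the two-step density is bounded below on neighbouring cells. Knudsen's value $D_s=uh/3$~\cite{classic} gives $\lambda=3h/16$, and so
\begin{equation}
f_t=\frac{4h}{3L}-\frac{h^2\ln L}{2L^2}+O(L^{-2}).
\end{equation}
These are the first two terms in the expansion of Berman's approximation~\cite{berman}. For a square tube of unit side, Smoluchowski's formula~\cite{classic} gives
\begin{equation}
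D_s=\frac u2\Big[\ln(1+\sqrt2)-\frac{\sqrt2-1}3\Big]\approx0.372\,u,
\label{e.square}
\end{equation}
and hence $\lambda\approx0.214$.

Finally, we show that $\sigma$ can be positive. Take this square tube with $a=1/3$. Independently in each cell, with probability $q$, insert in the middle layer a diaphragm with a central hole of area $a^2$. For $q=0$, Eq.~(\ref{e.square}) gives $\rho<3/u$.

For $q=1$, let $f'$ count the mid-planes of the diaphragms of the segment that lie to the left of a wall point. The rightward flights through one hole have measure $ua^2/4$, and those through two holes at distance $n$ have measure at most $ua^4/(4\pi n^2)$. Summing over pairs of holes gives $\mathcal E(f')\le Lua^2$. By Eq.~(\ref{e.R}) and the Cauchy--Schwarz inequality, $R\ge L^2/\mathcal E(f')$. Hence $\rho\ge9/u$ for $q=1$.

If $n_d$ is the number of diaphragms in the segment, then
\begin{equation}
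\frac{d\av R}{dq}=\frac{{\rm cov}(R,n_d)}{q(1-q)}\le\sqrt{\frac{L\,{\rm var}(R)}{q(1-q)}} .
\end{equation}
The bound on $\delta$ is uniform in $q$, so ${\rm var}(R)\le CL$ uniformly. We integrate over $q$, divide by $L$ and use dominated convergence to obtain
\begin{equation}
\frac6u\le\int_0^1\frac{s(q)\,dq}{\sqrt{q(1-q)}} .
\end{equation}
Thus $\sigma>0$ for a set of values $q$ of positive measure, and the rate $L^{-1/2}$ for an individual pore cannot be improved in general. This completes the proof of statement~(iii).

\section{Conclusions}

We have determined how transport diffusion approaches self-diffusion in rough three-dimensional pores with Lambert reflection. If the pore has a straight unobstructed core with $S>0$, its openings cannot be described by adding a fixed length to $L$. The added length in the mean resistance grows as $2\lambda\ln L$, and the roughness enters $\lambda$ only through $S$ and $AD_s$. This length is defined by the current and differs from the Milne length of Ref.~\cite{cpsv3}, which characterizes the lifetime of an injected molecule.

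The results also give a proof, with error bounds, for the method of Ref.~\cite{zrbk}. The uncorrected method has a systematic error of order $\ln L/L$ with an equilibrium reservoir, and can have one of order unity with other injection rules. The interior gradient reduces both to $O(1/L)$. In a single pore with short-range disorder there is, in addition, a Gaussian sampling error of size $\sigma/\sqrt L$. We have shown that $L_0$ and $\sigma$ exist but have not evaluated them in closed form, and partly specular walls are not covered by our argument.

\end{document}
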